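\documentclass[reqno,centertags,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[g-SQG Solutions with $H^2$ Level Sets]
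{A Short Proof of Well-Posedness for g-SQG Solutions with $H^2$ Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeon and Zlato\v s proved that the generalized SQG equation is locally well-posed in a class of H\"older continuous functions with $H^2$ level sets, and that for $\alpha\le\frac16$ and suitable data, a singularity can only form if these curves lose their regularity. We give a short, self-contained proof of both results. It rests on a single fixed point problem for the flow map and involves no regularization of the equation. It also shows that the level sets remain $H^2$ during the whole lifespan of the H\"older solution.
\end{abstract}

\maketitle

\section{Introduction}

We consider the \emph{generalized surface quasi-geostrophic equation (g-SQG)}
\begin{equation}\label{1.1}
 \partial_t\theta+u(\theta)\cdot\nabla\theta=0
\end{equation}
on the plane, with a parameter $\alpha\in(0,\frac12)$ and the divergence-free velocity
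\begin{equation}\label{1.2}
 u(\theta;x)\coloneqq-\nabla^\perp(-\Delta)^{-1+\alpha}\theta(x)=\int_{\bbR^2}k(x-y)\,\theta(y)\,dy .
\end{equation}
Here $(x_1,x_2)^\perp\coloneqq(-x_2,x_1)$, and for some $c_\alpha>0$ the kernel is
\[
 k\coloneqq\nabla^\perp K,\qquad K(x)\coloneqq-\frac{c_\alpha}{2\alpha|x|^{2\alpha}} .
\]
This family of equations interpolates between 2D Euler ($\alpha=0$) and SQG ($\alpha=\frac12$).

Smooth solutions exist locally in time \cite{CCW}. On the H\"older scale, the equation is locally well-posed in $C^\beta$ for $\beta\in(2\alpha,1)$ and ill-posed in $C^{2\alpha}$ \cite{CJK}. There is also a local theory for patches, which are discontinuous but have regular boundaries \cite{Gancedo,GanPat,JeoZla2,ChenSun}, and various kinds of collisions of regular patch boundaries have been ruled out \cite{GanStr,KisLuo,JeoZla}. Jeon and Zlato\v s \cite{JZ} connected these two settings by studying solutions that are barely better than $C^{2\alpha}$ but whose level sets are $H^2$ curves. Their proof, the only one we know of, uses two nested approximations of the problem and a number of lemmas from their work \cite{JeoZla2} on touching patches. The purpose of this note is to prove their results directly, and in a somewhat stronger form.

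We begin with the setting of \cite{JZ}, in which $\theta$ is viewed as a superposition of patches.

\begin{definition}\label{D1.1}
Let $\mu$ be a $\sigma$-finite signed measure on a measurable space $\calL$, and let $\Theta$ belong to the product $\sigma$-algebra of $\bbR^2\times\calL$. Assume that its sections $\Theta^\lambda\coloneqq\{x:(x,\lambda)\in\Theta\}$ satisfy $\int_\calL|\Theta^\lambda|\,d|\mu|(\lambda)<\infty$. We call $(\Theta,\mu)$ a \emph{generalized layer cake representation} of $\theta$ if
\[
 \theta(x)=\int_\calL\one_{\Theta^\lambda}(x)\,d\mu(\lambda)
\]
at every $x\in\bbR^2$. With the convention $\frac10=\infty$, we then set
\[
 L_\mu(\Theta)\coloneqq\sup_{x\in\bbR^2}\int_\calL\frac{d|\mu|(\lambda)}{d(x,\partial\Theta^\lambda)^{2\alpha}} .
\]
\end{definition}

The model example is the decomposition of $\theta$ into its super- and sub-level sets, for which $L_\mu(\Theta)$ is finite whenever $\theta\in L^1\cap C^\beta$ with $\beta>2\alpha$.

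For a homeomorphism $\Phi$ of $\bbR^2$ we write $\Phi_*\theta\coloneqq\theta\circ\Phi^{-1}$, \emph{even if $\Phi$ does not preserve area}, and we let $\Phi_*\Theta$ be the set with sections $\Phi(\Theta^\lambda)$. If $\Phi$ is measure-preserving or bi-Lipschitz, then $(\Phi_*\Theta,\mu)$ represents $\Phi_*\theta$. If $\Phi$ is \emph{$B$-bi-Lipschitz}, meaning that $\Lip(\Phi),\Lip(\Phi^{-1})\le B$, then
\begin{equation}\label{1.3}
 L_\mu(\Phi_*\Theta)\le B^{2\alpha}L_\mu(\Theta).
\end{equation}

\begin{definition}\label{D1.2}
Let $\theta^0\in L^1(\bbR^2)\cap L^\infty(\bbR^2)$ and let $I\ni0$ be an interval. Suppose that $\{\Phi^t\}_{t\in I}$ are measure-preserving homeomorphisms of $\bbR^2$, continuous in $t$ with respect to the uniform distance, such that
\begin{equation}\label{1.4}
 \partial_t\Phi^t=u(\Phi^t_*\theta^0)\circ\Phi^t\qquad\text{and}\qquad\Phi^0=\Id .
\end{equation}
Then $\theta^t\coloneqq\Phi^t_*\theta^0$ is a \emph{Lagrangian solution} to \eqref{1.1}--\eqref{1.2} on $I$, with \emph{flow map} $\Phi$.
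\end{definition}

The first result assumes nothing about the shapes of the layers.

\begin{theorem}\label{T1.3}
Let $\alpha\in(0,\frac12)$, and let $\theta^0\in L^1(\bbR^2)\cap L^\infty(\bbR^2)$ have a generalized layer cake representation with $L_\mu(\Theta)<\infty$. Then there is a maximal open interval $I\ni0$ carrying a Lagrangian solution with datum $\theta^0$ for which
\[
 L(t)\coloneqq L_\mu(\Phi^t_*\Theta)
\]
is locally bounded. There is no other Lagrangian solution on $I$ with this datum, and neither $I$ nor $\Phi$ depends on the choice of $(\Theta,\mu)$. The maps $\Phi^t$ are bi-Lipschitz, uniformly on compact subsets of $I$, and $\lim_{t\to T}L(t)=\infty$ at each finite endpoint $T$ of $I$.
\end{theorem}

We next describe the regularity of the layers. Let $\bbT\coloneqq\bbR/\bbZ$. If $\Gamma$ is a simple closed curve of length $\ell=\ell(\Gamma)$ and $\gamma\colon\ell\bbT\to\bbR^2$ is its counterclockwise arclength parametrization, we let $\norm{\Gamma}_{\dot H^2}\coloneqq\norm{\gamma''}_{L^2(\ell\bbT)}$. This is $\infty$ when $\gamma\notin H^2$ or $\Gamma$ is not rectifiable.

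\begin{definition}\label{D1.4}
A representation $(\Theta,\mu)$ is \emph{composed of simple closed curves} if each $\Theta^\lambda$ is a bounded open set whose boundary is a simple closed curve. Writing $\ell_\lambda\coloneqq\ell(\partial\Theta^\lambda)$ and $\Delta_{\lambda,\lambda'}\coloneqq d(\partial\Theta^\lambda,\partial\Theta^{\lambda'})$, we then set
\[
 R_\mu(\Theta)\coloneqq\sup_{\lambda\in\calL}\ell_\lambda^{1/2}\int_\calL\frac{d|\mu|(\lambda')}{\ell_{\lambda'}^{1/2}\Delta_{\lambda,\lambda'}^{2\alpha}}
 \qquad\text{and}\qquad
 Q(\Theta)\coloneqq\sup_{\lambda\in\calL}\ell_\lambda\norm{\partial\Theta^\lambda}_{\dot H^2}^2 .
\]
\end{definition}

{\it Remark.} Definitions \ref{D1.1} and \ref{D1.4} presuppose that the distances and lengths in them are measurable in $\lambda$, which is discussed in \cite{JZ}. Our bounds on individual layers will be expressed through these same functions, so parametrizations will not have to be chosen measurably.
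\smallskip

Here is the main result.

\begin{theorem}\label{T1.5}
In the setting of Theorem \ref{T1.3}, assume also that $(\Theta,\mu)$ is composed of simple closed curves and that $R_\mu(\Theta),Q(\Theta)<\infty$.

(i) Each $\Phi^t_*\Theta$ with $t\in I$ is composed of simple closed curves, and $\sup_{t\in J}R_\mu(\Phi^t_*\Theta)<\infty$ for every compact $J\subseteq I$.

(ii) We have $\sup_{t\in J}Q(\Phi^t_*\Theta)<\infty$ for every compact $J\subseteq I$.

(iii) Assume in addition that $\alpha\le\frac16$, $|\mu|(\calL)<\infty$, $\int_\calL\ell_\lambda\,d|\mu|(\lambda)<\infty$, and $\inf_{\lambda\in\calL}|\Theta^\lambda|>0$. Then $\limsup_{t\to T}Q(\Phi^t_*\Theta)=\infty$ at each finite endpoint $T$ of $I$.
\end{theorem}

{\it Remark.} In \cite{JZ}, the bound in (ii) is obtained on a maximal open subinterval $I'\ni0$ of $I$, at whose finite endpoints either $L(t)$ or $Q(\Phi^t_*\Theta)$ tends to infinity, and (iii) is stated for $I'$. Theorem \ref{T1.5}(ii) says that $I'=I$, so that the first alternative always holds by Theorem~\ref{T1.3}. Hence Theorem \ref{T1.5} contains the main result of \cite{JZ}.
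\smallskip

The proof has three steps. First, one estimate (Lemma \ref{L2.1}) gives both Lipschitz continuity of the velocity and uniqueness. We then solve \eqref{1.4} by the Schauder--Tychonoff theorem in a convex set of maps that are Lipschitz-close to the identity. These need not preserve area, but the fixed point automatically does.

Second, we keep the parametrizations of the curves that the flow provides, rather than returning to arclength. The right-hand side of \eqref{1.4} then obeys an $H^2$ bound along the curves that is \emph{linear} in the $H^2$ norm of $\Phi^t$ along them (Proposition \ref{P3.4}). This yields a smaller invariant convex set, which must contain the fixed point. So we need no approximate solutions, no evolution equation for the curvature, and no continuity argument for $Q$. Since the time step only depends on $L_\mu(\Theta)$, we also get $I'=I$.

Third, in (iii) we allow a logarithmic loss in the bound on the normal velocity, which reduces that bound to the inequality $|q^{2\alpha}-1|\le|q-1|$ for $q>0$. This gives a double-exponential bound on $L(t)$, in place of the exponential one inside the proof in \cite{JZ}, and that suffices.

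Several ideas below are borrowed. From \cite{JZ} we take the subtraction of $\theta(x)$ in the velocity estimates, the integration by parts and the use of the maximal function and the Schwarz inequality in Lemma \ref{L3.3} and Proposition \ref{P3.4} (compare \cite[Lemma 3.7]{JZ}), and the reduction of (iii) to a bound on the normal velocity. Lemma \ref{L3.1} is a variant of \cite[Lemma 3.5]{JZ}. Lemma \ref{L3.2} is a geometric form of Glaeser's inequality \cite{Glaeser}, and versions of it appear in \cite[Lemma 2.2]{JeoZla} and \cite{JeoZla2}. The distance between curves is differentiated as in \cite{JeoZla}. Fixed point problems for flow maps and comparison of flows are classical for the Euler equation \cite{MajBer,MarPul} (see \cite{IKKL} for recent Lagrangian uniqueness results for g-SQG), as are linear estimates on tangential regularity and logarithmic Gr\"onwall arguments \cite{BKM,BerCon,Chemin}. Apart from textbook theorems, everything that we use is proved below.

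\section{Proof of Theorem \ref{T1.3}}\label{S2}

We write $C_\alpha$ for constants determined by $\alpha$ alone, not necessarily the same at each occurrence. Note that $\norm{u(\theta)}_{L^\infty}\le C_\alpha(\norm{\theta}_{L^1}+\norm{\theta}_{L^\infty})$.

Let $(\Theta,\mu)$ represent some $\theta\in L^1\cap L^\infty$, with $L_\mu(\Theta)<\infty$. If $\Theta^\lambda$ contains exactly one of the points $x,y$, then $d(x,\partial\Theta^\lambda)\le|x-y|$. Hence
\[
 |\theta(y)-\theta(x)|\le|\mu|\big(\{\lambda: d(x,\partial\Theta^\lambda)\le|x-y|\}\big),
\]
and Chebyshev's inequality and Tonelli's theorem give
\begin{equation}\label{2.1}
 |\theta(y)-\theta(x)|\le L_\mu(\Theta)|x-y|^{2\alpha}
 \qquad\text{and}\qquad
 \int_{\bbR^2}\frac{|\theta(y)-\theta(x)|}{|x-y|^{2+2\alpha}}\,dy\le\frac\pi\alpha L_\mu(\Theta).
\end{equation}
The first bound also applies to the integrable function $\int_\calL\one_{\Theta^\lambda}\,d|\mu|(\lambda)$, which is therefore bounded. So Fubini's theorem yields
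\begin{equation}\label{2.2}
 u(\theta;x)=\int_\calL u(\one_{\Theta^\lambda};x)\,d\mu(\lambda),
 \qquad\text{with}\qquad
 \sup_{x\in\bbR^2}\int_\calL|u(\one_{\Theta^\lambda};x)|\,d|\mu|(\lambda)<\infty .
\end{equation}

\begin{lemma}\label{L2.1}
With $\theta$ as above, each measure-preserving homeomorphism $\Psi$ of $\bbR^2$ satisfies
\[
 \norm{u(\Psi_*\theta)-u(\theta)}_{L^\infty}\le C_\alpha L_\mu(\Theta)\norm{\Psi-\Id}_{L^\infty}.
\]
In particular, $\Lip(u(\theta))\le C_\alpha L_\mu(\Theta)$.
\end{lemma}

\begin{proof}
The second claim is the first one for translations. To prove the first, we can assume that $\eps\coloneqq\norm{\Psi-\Id}_{L^\infty}\in(0,\infty)$. Fix a smooth $\chi\colon\bbR^2\to[0,1]$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and split $k=k_1+k_2$ with $k_1\coloneqq\chi(\cdot/\eps)k$. By \eqref{2.1},
\[
 |k_1*(\Psi_*\theta-\theta)|\le\norm{k_1}_{L^1}\norm{\Psi_*\theta-\theta}_{L^\infty}\le C_\alpha\eps^{1-2\alpha}L_\mu(\Theta)\eps^{2\alpha}.
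\]
For $r\ge\eps$, the kernel $g_r\coloneqq\chi(\cdot/r)k_2$ is smooth and compactly supported, and it satisfies $|Dg_r(x)|\le C_\alpha(|x|+\eps)^{-2-2\alpha}$. Since $\Psi$ preserves measure, we have
\[
 g_r*(\Psi_*\theta-\theta)(x)=\int_{\bbR^2}\big[g_r(x-\Psi(y))-g_r(x-y)\big]\,\theta(y)\,dy,
\]
and the bracket has zero integral in $y$. We may thus replace $\theta(y)$ by $\theta(y)-\theta(x)$. The mean value theorem bounds the bracket by $C_\alpha\eps|x-y|^{-2-2\alpha}$, so \eqref{2.1} bounds the integral by $C_\alpha L_\mu(\Theta)\eps$. Letting $r\to\infty$ gives the same bound for $k_2*(\Psi_*\theta-\theta)$.
\end{proof}

From now on, $\theta^0$ and $(\Theta,\mu)$ are as in Theorem \ref{T1.3}, and we let
\[
 F(\Phi)\coloneqq u(\Phi_*\theta^0)\circ\Phi .
\]
There is $V<\infty$ such that $\norm{F(\Phi)}_{L^\infty}\le V$ whenever the homeomorphism $\Phi$ is measure-preserving or $2$-bi-Lipschitz. If $\Phi$ and $\tilde\Phi$ are both measure-preserving, then the two claims of Lemma \ref{L2.1}, with $\theta=\Phi_*\theta^0$ and $\Psi=\tilde\Phi\circ\Phi^{-1}$, give
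\begin{equation}\label{2.3}
 \|F(\tilde\Phi)-F(\Phi)\|_{L^\infty}\le C_\alpha L_\mu(\Phi_*\Theta)\|\tilde\Phi-\Phi\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{L2.2}
Let $\Phi,\tilde\Phi$ be flow maps of Lagrangian solutions with datum $\theta^0$ on a compact interval $J\ni0$. If $\sup_{t\in J}L_\mu(\Phi^t_*\Theta)<\infty$, then $\tilde\Phi=\Phi$.
\end{lemma}

\begin{proof}
The function $t\mapsto\|\tilde\Phi^t-\Phi^t\|_{L^\infty}$ is $2V$-Lipschitz and vanishes at $0$. It therefore vanishes on $J$ by \eqref{1.4}, \eqref{2.3}, and Gr\"onwall's inequality.
\end{proof}

We now set up the fixed point problem. Let
\[
 \calB\coloneqq\big\{\Phi\colon\bbR^2\to\bbR^2 \,:\, \Lip(\Phi-\Id)\le\tfrac12\big\}.
\]
Each $\Phi\in\calB$ is a $2$-bi-Lipschitz homeomorphism of $\bbR^2$ (it is onto by the contraction principle). By \eqref{1.3} and Lemma \ref{L2.1}, there is $C_0>0$ depending only on $\alpha$ such that $\Lip(F(\Phi))\le C_0L_\mu(\Theta)$ for all $\Phi\in\calB$. Set
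\begin{equation}\label{2.4}
 \tau\coloneqq\frac1{2C_0(1+L_\mu(\Theta))},
\end{equation}
and let $X$ consist of all families $\{\Phi^t\}_{|t|\le\tau}$ in $\calB$ with $\Phi^0=\Id$ and $\norm{\Phi^t-\Phi^s}_{L^\infty}\le V|t-s|$. This is a convex subset of the Fr\'echet space $C([-\tau,\tau]\times\bbR^2;\bbR^2)$ with the topology of locally uniform convergence. By the Arzel\`a--Ascoli theorem, $X$ is compact and convergence in it is the same as pointwise convergence. For $\Phi\in X$, let
\[
 \calF(\Phi)^t\coloneqq\Id+\int_0^tF(\Phi^s)\,ds .
\]

\begin{proposition}\label{P2.3}
There is a Lagrangian solution with datum $\theta^0$ on $[-\tau,\tau]$ whose flow map belongs to $X$. Moreover, this flow map belongs to every non-empty closed convex set $Y\subseteq X$ with $\calF(Y)\subseteq Y$.
\end{proposition}

\begin{proof}
Let $\Phi_n\to\Phi$ pointwise in $\calB$. Then $|\Phi_n^{-1}(y)-\Phi^{-1}(y)|\le2|y-\Phi_n(\Phi^{-1}(y))|\to0$, so $\Phi_{n*}\theta^0\to\Phi_*\theta^0$ pointwise by \eqref{2.1}. These functions are bounded in $L^1\cap L^\infty$, while $k$ is locally integrable and vanishes at infinity. Hence $u(\Phi_{n*}\theta^0)\to u(\Phi_*\theta^0)$ pointwise. As these velocities are uniformly Lipschitz, also $F(\Phi_n)\to F(\Phi)$ pointwise. It follows that the integrand in the definition of $\calF$ is continuous in $s$ at each point, and that $\calF$ is continuous (by dominated convergence). Our choices of $V$ and $\tau$ give $\calF(X)\subseteq X$.

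The Schauder--Tychonoff theorem \cite{Tych} states that a continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point. So $\calF$ has a fixed point $\Phi$ in each $Y$ as above, including $Y=X$. This $\Phi$ solves \eqref{1.4}, so it is the flow of the field $u(\Phi^t_*\theta^0)$, which is bounded, continuous, uniformly Lipschitz in space, and divergence-free. By Liouville's theorem, each $\Phi^t$ preserves measure, and thus $\Phi$ is the flow map of a Lagrangian solution. (By \eqref{2.3}, the derivative in \eqref{1.4} even exists in the uniform norm.) Finally, $L_\mu(\Phi^t_*\Theta)\le2L_\mu(\Theta)$ by \eqref{1.3}, so Lemma \ref{L2.2} shows that $\Phi$ does not depend on $Y$.
\end{proof}

We can now prove Theorem \ref{T1.3}. Let $I$ be the union of all open intervals containing $0$ that carry a Lagrangian solution with datum $\theta^0$ and locally bounded $L(t)$. It is non-empty by Proposition \ref{P2.3}. By Lemma \ref{L2.2}, these solutions combine into one on $I$, and there is no other. If $J\subseteq I$ is a compact interval and $s,t\in J$, then Lemma \ref{L2.1} and Gr\"onwall's inequality show that $\Phi^t\circ(\Phi^s)^{-1}$ is bi-Lipschitz with constant $\exp(C_\alpha|t-s|\sup_JL)$. This proves the bi-Lipschitz claim. Together with \eqref{1.3}, it also shows that $L(t)$ is continuous on $I$, and that its analog for any other representation $(\Theta',\mu')$ of $\theta^0$ with $L_{\mu'}(\Theta')<\infty$ is locally bounded on $I$. Exchanging the roles of the two representations, we see that they produce the same $I$ and $\Phi$.

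Finally, we can apply Proposition \ref{P2.3} at any $t\in I$, with datum $\theta^t$ and its representation $(\Phi^t_*\Theta,\mu)$. By Lemma \ref{L2.2}, the result continues our solution, so that
\begin{equation}\label{2.5}
 (t-\tau_t,t+\tau_t)\subseteq I,\qquad\text{where}\qquad\tau_t\coloneqq\frac1{2C_0(1+L(t))} .
\end{equation}
Hence $L(t)\to\infty$ as $t$ approaches a finite endpoint of $I$.

\section{Proof of Theorem \ref{T1.5}(i)--(ii)}\label{S3}

A $B$-bi-Lipschitz homeomorphism maps a bounded open set whose boundary is a simple closed curve to another such set, and it changes lengths and distances by factors in $[B^{-1},B]$. It therefore multiplies $R_\mu$ by at most $B^{1+2\alpha}$, and (i) follows from Theorem \ref{T1.3}.

For (ii) we need three lemmas on curves. Functions on $\ell\bbT$ will also be viewed as $\ell$-periodic functions on $\bbR$, and integrals along closed curves are taken over one period.

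\begin{lemma}\label{L3.1}
Let $\gamma\in H^2(\ell\bbT;\bbR^2)$ satisfy $|\gamma'|\equiv1$ and $\ell\norm{\gamma''}_{L^2}^2\le Q$, and let $A\coloneqq4(1+Q^{1/2})$. Then for any $x\in\bbR^2$ and $r>0$ we have
\begin{equation}\label{3.1}
 m(r)\coloneqq\abs{\{s\in\ell\bbT:|x-\gamma(s)|\le r\}}\le Ar .
\end{equation}
Moreover, if $d>0$ is the distance from $x$ to the curve, then
\begin{equation}\label{3.2}
 \int\frac{ds}{|x-\gamma(s)|^{1+2\alpha}}\le\frac{A}{\alpha d^{2\alpha}}
 \qquad\text{and}\qquad
 \int\frac{ds}{|x-\gamma(s)|}\le\ell+A\ln_+\frac1d .
\end{equation}
\end{lemma}

\begin{proof}
Since $\int|\gamma''|\,ds\le Q^{1/2}$, we can cut $\ell\bbT$ into at most $1+Q^{1/2}$ arcs, on each of which $|\gamma''|$ has integral at most $1$. If $e$ is the tangent vector at the start of such an arc, then $\gamma'\cdot e=1-\frac12|\gamma'-e|^2\ge\frac12$ on it. So the arc contributes at most $4r$ to $m(r)$, proving \eqref{3.1}. Now \eqref{3.2} follows from $\int|x-\gamma|^{-p}ds=p\int_d^\infty m(r)r^{-p-1}dr$ and $m(r)\le\min\{Ar,\ell\}$.
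\end{proof}

The next lemma says that disjoint curves are almost parallel where they are close.

\begin{lemma}\label{L3.2}
Let $z,w\in C^1(\bbR;\bbR^2)$ have disjoint images and $|z'|,|w'|\le2$. Assume that for some $s,\sigma\in\bbR$, $M\ge0$, and $\beta\in(0,1]$ we have
\[
 |z'(s+h)-z'(s)|\le M|h|^\beta\qquad\text{and}\qquad|w'(\sigma+h)-w'(\sigma)|\le M|h|^\beta
\]
for all $h\in\bbR$. Then
\[
 |z'(s)\cdot w'(\sigma)^\perp|^{1+\beta}\le72M|z(s)-w(\sigma)|^\beta .
\]
\end{lemma}

\begin{proof}
Let $G(p)\coloneqq z(s+p_1)-w(\sigma+p_2)$ for $p\in\bbR^2$, and let $P\coloneqq DG(0)$ and $d\coloneqq|G(0)|>0$. We can assume that $\delta\coloneqq|z'(s)\cdot w'(\sigma)^\perp|=|\det P|$ is positive, and then $\|P^{-1}\|=\norm P/\delta\le3/\delta$. On the disc $\{|p|\le r\}$ we have $|Pp-G(p)|\le d+2Mr^{1+\beta}$. Since $G$ has no zeros, the map $p\mapsto P^{-1}(Pp-G(p))$ has no fixed points, so by Brouwer's theorem it cannot send this disc into itself. Hence $\delta r<3d+6Mr^{1+\beta}$ for each $r>0$. Taking $r\coloneqq6d/\delta$ gives $\delta<12M(6d/\delta)^\beta$, and the claim follows.
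\end{proof}

For $f\in L^2(\ell\bbT)$, let
\[
 \calM f(s)\coloneqq\sup_{h\ne0}\frac1h\int_s^{s+h}|f(s')|\,ds' .
\]
Then $|f|\le\calM f$ almost everywhere, and the Hardy--Littlewood maximal theorem (see, e.g., \cite[Chapter I]{Stein}) gives $\norm{\calM f}_{L^2(\ell\bbT)}\le C\norm f_{L^2(\ell\bbT)}$. By scaling, $C$ does not depend on $\ell$.

If $w$ is a regular $C^1$ counterclockwise parametrization of a simple closed curve with interior $\Omega$, then Green's theorem shows that $v\coloneqq u(\one_\Omega)$ satisfies
\begin{equation}\label{3.3}
 v(x)=-\int K(x-w(\sigma))\,w'(\sigma)\,d\sigma
 \quad\text{and}\quad
 Dv(x)e=\int k(x-w(\sigma))\,\big(e\cdot w'(\sigma)^\perp\big)\,d\sigma
\end{equation}
for all $x\notin\partial\Omega$ and $e\in\bbR^2$. In particular, $v$ is smooth away from $\partial\Omega$.

\begin{lemma}\label{L3.3}
Let $z,w$ be periodic $H^2$ parametrizations of disjoint closed curves, with $|z'|,|w'|\in[\frac12,2]$. Assume that $w$ is simple, with interior $\Omega$, and let $v\coloneqq u(\one_\Omega)$. Then $v\circ z\in H^2$, and for almost all $s$ we have
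\[
 |(v\circ z)''(s)|\le C_\alpha\int\frac{\calM z''(s)+\calM w''(\sigma)}{|z(s)-w(\sigma)|^{1+2\alpha}}\,d\sigma .
\]
\end{lemma}

\begin{proof}
The first claim holds because $v$ is smooth near the image of $z$. For the second, we can assume that $w$ is oriented counterclockwise. Below, $z$ is evaluated at $s$ and $w$ at $\sigma$. Let $a\coloneqq z'\cdot w'$ and $b\coloneqq z'\cdot(w')^\perp$. Then $(v\circ z)'=\int k(z-w)\,b\,d\sigma$ by \eqref{3.3}, so
\[
 (v\circ z)''=\int\big[k(z-w)\,\partial_sb+b\,Dk(z-w)z'\big]\,d\sigma .
\]
Substitute $z'=|w'|^{-2}(aw'+b(w')^\perp)$ into the last term, and integrate by parts using $Dk(z-w)w'=-\partial_\sigma[k(z-w)]$. This gives
\[
 (v\circ z)''=\int\left[k(z-w)\left(\partial_sb+\partial_\sigma\frac{ab}{|w'|^2}\right)+\frac{b^2}{|w'|^2}\,Dk(z-w)(w')^\perp\right]d\sigma .
\]
The expression in the large parentheses is bounded by a constant times $|z''|+|w''|$. Lemma~\ref{L3.2} with $\beta=1$ and $M=\calM z''(s)+\calM w''(\sigma)$ shows that $b^2\le72M|z-w|$. Since $|k(x)|+|x||Dk(x)|\le C_\alpha|x|^{-1-2\alpha}$, the result follows.
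\end{proof}

Now let $\gamma^\lambda\colon\ell_\lambda\bbT\to\bbR^2$ be arclength parametrizations of the \emph{initial} curves $\partial\Theta^\lambda$, and let $A\coloneqq4(1+Q(\Theta)^{1/2})$. For continuous $f\colon\bbR^2\to\bbR^2$ define
\begin{equation}\label{3.4}
 [f]\coloneqq\sup_{\lambda\in\calL}\ell_\lambda^{1/2}\|(f\circ\gamma^\lambda)''\|_{L^2}
 =\sup_{\lambda\in\calL}\,\sup_\varphi\,\ell_\lambda^{1/2}\int\varphi''\cdot(f\circ\gamma^\lambda)\,ds\ \in[0,\infty],
\end{equation}
where $\varphi$ runs over smooth maps $\ell_\lambda\bbT\to\bbR^2$ with $\norm\varphi_{L^2}\le1$. Thus $[\,\cdot\,]$ is a supremum of linear functionals that are continuous under locally uniform convergence, and $[\Id]=Q(\Theta)^{1/2}$.

If $\Phi\in\calB$ and $[\Phi]<\infty$, then $z\coloneqq\Phi\circ\gamma^\lambda$ is $H^2$ and $|z'|\in[\frac12,2]$. So its length is at most $2\ell_\lambda$, and the integral of its squared curvature is $\int|z''\cdot(z')^\perp|^2|z'|^{-5}ds\le8\norm{z''}_{L^2}^2$. Hence
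\begin{equation}\label{3.5}
 Q(\Phi_*\Theta)\le16[\Phi]^2 .
\end{equation}

\begin{proposition}\label{P3.4}
There is $C_\alpha$ such that with $\Lambda\coloneqq C_\alpha A(L_\mu(\Theta)+R_\mu(\Theta))$, each $\Phi\in\calB$ with $[\Phi]<\infty$ satisfies
\[
 [F(\Phi)]\le\Lambda[\Phi].
\]
\end{proposition}

\begin{proof}
Fix $\lambda$ and $\varphi$ as in \eqref{3.4}, and let $z\coloneqq\Phi\circ\gamma^\lambda$ and $v^{\lambda'}\coloneqq u(\one_{\Phi(\Theta^{\lambda'})})$. By \eqref{2.2} for $\Phi_*\Theta$,
\begin{equation}\label{3.6}
 \int\varphi''\cdot(F(\Phi)\circ\gamma^\lambda)\,ds=\int_\calL\int\varphi''\cdot(v^{\lambda'}\circ z)\,ds\,d\mu(\lambda').
\end{equation}
Since $R_\mu(\Theta)<\infty$, we have $\Delta_{\lambda,\lambda'}>0$ for $|\mu|$-almost all $\lambda'$. For any such $\lambda'$, we apply Lemma~\ref{L3.3} with $w\coloneqq\Phi\circ\gamma^{\lambda'}$. As $\Phi^{-1}$ is $2$-Lipschitz, it gives
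\[
 \abs{\int\varphi''\cdot(v^{\lambda'}\circ z)\,ds}\le C_\alpha\iint H(s,\sigma)\,|\varphi(s)|\,\big(\calM z''(s)+\calM w''(\sigma)\big)\,d\sigma\,ds,
\]
where $H(s,\sigma)\coloneqq|\gamma^\lambda(s)-\gamma^{\lambda'}(\sigma)|^{-1-2\alpha}$ only involves the initial curves. By \eqref{3.2},
\[
 \int H(s,\sigma)\,d\sigma\le\frac{A}{\alpha\,d(\gamma^\lambda(s),\partial\Theta^{\lambda'})^{2\alpha}}\le\frac{A}{\alpha\Delta_{\lambda,\lambda'}^{2\alpha}}
 \qquad\text{and}\qquad
 \int H(s,\sigma)\,ds\le\frac{A}{\alpha\Delta_{\lambda,\lambda'}^{2\alpha}} .
\]
In the term with $\calM z''$ we simply integrate in $\sigma$. In the other one we use the Schwarz inequality with respect to $H\,d\sigma\,ds$, together with $\norm{\calM w''}_{L^2}\le C\ell_{\lambda'}^{-1/2}[\Phi]$. This yields
\[
 \abs{\int\varphi''\cdot(v^{\lambda'}\circ z)\,ds}\le C_\alpha A\left(\int\frac{|\varphi(s)|\,\calM z''(s)}{d(\gamma^\lambda(s),\partial\Theta^{\lambda'})^{2\alpha}}\,ds+\frac{[\Phi]}{\ell_{\lambda'}^{1/2}\Delta_{\lambda,\lambda'}^{2\alpha}}\right).
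\]
After integration in $\lambda'$, we find that \eqref{3.6} is at most
\[
 C_\alpha A\left(L_\mu(\Theta)\norm{\calM z''}_{L^2}+R_\mu(\Theta)\ell_\lambda^{-1/2}[\Phi]\right).
\]
Since $\norm{\calM z''}_{L^2}\le C\ell_\lambda^{-1/2}[\Phi]$, the proof is finished.
\end{proof}

To prove (ii), consider the set
\[
 Y\coloneqq\left\{\Phi\in X\,:\,[\Phi^t]\le[\Id]\,e^{\Lambda|t|}\text{ for all }t\in[-\tau,\tau]\right\}.
\]
It contains the constant family $\Id$, and it is closed and convex by \eqref{3.4}. If $\Phi\in Y$, then \eqref{3.4} and Proposition \ref{P3.4} give
\[
 [\calF(\Phi)^t]\le[\Id]+\int_0^{|t|}\Lambda[\Id]\,e^{\Lambda s}\,ds=[\Id]\,e^{\Lambda|t|},
\]
so $\calF(Y)\subseteq Y$. By Proposition \ref{P2.3}, the flow map of our solution belongs to $Y$, and then \eqref{3.5} shows that
\[
 Q(\Phi^t_*\Theta)\le16\,Q(\Theta)\,e^{2\Lambda|t|}\qquad\text{for }|t|<\tau .
\]

Thanks to (i), this argument can be restarted at any $t\in I$ with $Q(\Phi^t_*\Theta)<\infty$, and it then bounds $Q$ on the whole interval $(t-\tau_t,t+\tau_t)$ from \eqref{2.5}. But $\tau_t$ only depends on $\alpha$ and $L(t)$, so it is bounded below by a positive constant on each compact interval $J\subseteq I$ containing $0$. Finitely many steps therefore cover $J$, which proves (ii).

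\section{Proof of Theorem \ref{T1.5}(iii)}\label{S4}

Let $T$ be a finite endpoint of $I$. We assume that $T>0$, the other case being symmetric. If the claim fails, then (ii) shows that $S\coloneqq\sup_{t\in[0,T)}Q(\Phi^t_*\Theta)$ is finite. We will deduce that $L(t)$ is bounded on $[0,T)$, contradicting Theorem \ref{T1.3}. In this section, constants $C$ may depend on $\alpha,S,T,\theta^0,\Theta,\mu$, but not on times, labels, or points in $\bbR^2$.

Let $\Gamma^{t,\lambda}\coloneqq\Phi^t(\partial\Theta^\lambda)$ for $t\in[0,T)$. This curve encloses area $|\Theta^\lambda|$, so by the isoperimetric inequality and $\inf_\lambda|\Theta^\lambda|>0$, its length is bounded below by a positive constant. It also lies in a disc of radius $\ell_\lambda+VT$, so \eqref{3.1} bounds its length from above. As $S<\infty$, we obtain
\begin{equation}\label{4.1}
 \|\Gamma^{t,\lambda}\|_{\dot H^2}\le C\qquad\text{and}\qquad\ell(\Gamma^{t,\lambda})\le C(1+\ell_\lambda).
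\end{equation}

\begin{lemma}\label{L4.1}
Let $t\in[0,T)$ and $\lambda\in\calL$, and let $n$ be a unit normal to $\Gamma^{t,\lambda}$ at a point $y$. Then for each $x\in\bbR^2$ we have
\[
 \abs{n\cdot\big(u(\theta^t;x)-u(\theta^t;y)\big)}\le C|x-y|\ln(e+L(t)).
\]
\end{lemma}

\begin{proof}
Since $L(t)$ and $R_\mu(\Phi^t_*\Theta)$ are finite, for $|\mu|$-almost all $\lambda'$ the curve $\Gamma^{t,\lambda'}$ misses both $x$ and $\Gamma^{t,\lambda}$. Fix such $\lambda'$, let $w$ be a counterclockwise arclength parametrization of $\Gamma^{t,\lambda'}$, and let $v^{\lambda'}\coloneqq u(\one_{\Phi^t(\Theta^{\lambda'})})$. By \eqref{4.1} and the Schwarz inequality, Lemma \ref{L3.2} applies to arclength parametrizations of these two curves with $\beta=\frac12$ and $M=C$. Since $2\alpha\le\frac13$, it gives
\[
 |n\cdot w'(\sigma)|\le\min\big\{1,C|y-w(\sigma)|^{1/3}\big\}\le C|y-w(\sigma)|^{2\alpha}.
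\]
From \eqref{3.3} and $|q^{2\alpha}-1|\le|q-1|$ for $q>0$ we now get
\[
 \abs{n\cdot\big(v^{\lambda'}(x)-v^{\lambda'}(y)\big)}
 \le C\int\abs{\frac{|y-w(\sigma)|^{2\alpha}}{|x-w(\sigma)|^{2\alpha}}-1}d\sigma
 \le C|x-y|\int\frac{d\sigma}{|x-w(\sigma)|}.
\]
Let $E\coloneqq e+L(t)$. By \eqref{3.2}, \eqref{4.1}, and the inequality $\ln_+q\le\ln E+q/E$, used with $q=d(x,\Gamma^{t,\lambda'})^{-2\alpha}$, the last integral is at most
\[
 C\left(\ell_{\lambda'}+\ln E+\frac1{E\,d(x,\Gamma^{t,\lambda'})^{2\alpha}}\right).
\]
The integral of this with respect to $|\mu|$ is at most $C\ln E$, because $\int_\calL(1+\ell_{\lambda'})\,d|\mu|(\lambda')<\infty$ and $L(t)\le E$. The claim now follows from \eqref{2.2}.
\end{proof}

Let $g(t)\coloneqq\ln(e+L(t))$, which is continuous on $[0,T)$. Fix $\lambda\in\calL$ and $x\notin\partial\Theta^\lambda$. The function $\rho(t)\coloneqq d(\Phi^t(x),\Gamma^{t,\lambda})$ is positive and $2V$-Lipschitz. Let $t\in(0,T)$ be a point of its differentiability, and pick $y\in\partial\Theta^\lambda$ with $\rho(t)=|\Phi^t(x)-\Phi^t(y)|$. Then the unit vector $n\coloneqq(\Phi^t(x)-\Phi^t(y))/\rho(t)$ is normal to $\Gamma^{t,\lambda}$ at $\Phi^t(y)$. The function $s\mapsto|\Phi^s(x)-\Phi^s(y)|-\rho(s)$ is non-negative and vanishes at $t$, so its derivative vanishes there too. Hence Lemma \ref{L4.1} gives
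\[
 |\rho'(t)|=\abs{n\cdot\big(u(\theta^t;\Phi^t(x))-u(\theta^t;\Phi^t(y))\big)}\le Cg(t)\rho(t).
\]
It follows that for all $t\in[0,T)$,
\[
 \frac1{d(\Phi^t(x),\Gamma^{t,\lambda})^{2\alpha}}\le\frac1{d(x,\partial\Theta^\lambda)^{2\alpha}}\exp\left(C\int_0^tg(s)\,ds\right),
\]
and this is trivially true for $x\in\partial\Theta^\lambda$ as well. Integrating in $\lambda$ and taking the supremum over $x$ yields $L(t)\le L(0)\exp(C\int_0^tg(s)\,ds)$, and therefore
\[
 g(t)\le g(0)+C\int_0^tg(s)\,ds .
\]
By Gr\"onwall's inequality, $g(t)\le g(0)e^{CT}$ on $[0,T)$. So $L(t)$ is bounded there, and this contradiction completes the proof of Theorem \ref{T1.5}.

\end{document}
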